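\documentclass[aps,10pt,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Null Hypothesis}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal device-independent certification of average properties with a confidence interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell test can certify entanglement, or fidelity to a target state, even if the devices are untrusted and have memory. The general hypothesis tests of Chang \emph{et al.} do so with finite data, but show only that the property was present in at least one trial. Other methods bound its average over all trials, or over those left unmeasured, but their optimality has remained open. Here, we determine the optimal performance for both averages, in any finite Bell scenario and for any property bounded by a convex function of the correlation. First, we find the optimal confidence-gain rate and attain it without presupposing a Bell-like inequality. For the average over all trials, it equals the rate of the much weaker ``at least one trial'' statement. Second, we find the exact constant $c^*$ in the smallest possible width $c^*/\sqrt n$ of a one-sided confidence interval from $n$ trials. It is a Gaussian quantile with an explicit correction for memory, and it is attained by a bound that is valid for every $n$. For unmeasured copies, it is strictly smaller than the constant of the recent estimation-factor method. In a Clauser-Horne-Shimony-Holt test at $99\%$ confidence with half of the copies kept, the number of trials needed falls asymptotically by a factor of at least $3.3$.
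\end{abstract}
\maketitle

\section{Introduction}

Before a quantum device is put to use, one would like evidence that it works. The device-independent (DI) approach~\cite{BCP14} draws this evidence from the statistics of a Bell test, with no model of the apparatus. From the correlation between the outcomes, one can lower bound the negativity~\cite{MBL13}, detect genuine multipartite entanglement~\cite{BGLP11}, or bound the fidelity to a target state~\cite{YVB14,Kan16}.

An experiment, however, yields finitely many trials, which need not be independent and identically distributed (i.i.d.). For tests of local hidden variables, this is handled by martingale inequalities~\cite{Gill03}, the prediction-based-ratio (PBR) protocol~\cite{ZGK11}, or binomial tail bounds~\cite{EW16}. Chang \emph{et al.}~\cite{CCC24} turned the first two into a general method for DI certification. Their null hypothesis is that the property is below a threshold in \emph{every} trial, so its rejection vouches for a single trial only. They asked for a general way to certify the average behavior, and expected this to involve a tradeoff. They also asked for a general treatment of copies that are left unmeasured.

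Several valid bounds on averages are known. Bancal \emph{et al.}~\cite{BRS21} treated binary Bell games, and Dirkse \emph{et al.}~\cite{Dirkse20} entanglement witnesses. Go\v{c}anin \emph{et al.}~\cite{GSD22} certified unmeasured copies from independent trials. Building on probability estimation~\cite{ZKB18}, Zhang, Seshadri, and Knill~\cite{ZSK26} removed the independence assumption with their estimation factors. Further martingale bounds for unmeasured copies appear in Refs.~\cite{NZ26,RM26}. To our knowledge, none of these works determines the best performance allowed by a given Bell scenario and property.

In this work, we determine it in two regimes, each with a converse that covers all methods of data analysis. For a fixed threshold, Theorem~\ref{Thm:Rate} gives the best exponential decay of the $p$-value. For a fixed confidence level, Theorem~\ref{Thm:Width}, our main result, gives the best constant in the width of the confidence interval. Memory enters this constant through one geometric quantity, which is small in the Clauser-Horne-Shimony-Holt (CHSH) test.

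The tools are borrowed. Theorem~\ref{Thm:Rate} combines supermartingales like those of Refs.~\cite{ZKB18,ZSK26} with the method of types and the change of measure behind Stein's lemma~\cite{CT06}. Theorem~\ref{Thm:Width} uses Peng's approach to the central limit theorem under uncertain variance~\cite{Peng19}, and the explicit tail of the resulting ``$G$-normal'' law, whose role in testing was pointed out in Refs.~\cite{PZ19,LYY25}. This tail also arises in recent sharp bounds on a sum of adapted indicators in terms of their conditional probabilities~\cite{Sharp26}. Our contribution is to identify the range of variances that a device can exploit for a general convex property, with or without unmeasured copies. We show that all of this range can be used without any trace in the data, and that a simple check excludes anything beyond it.

Section~\ref{Sec:Prelim} fixes the setting, and Sec.~\ref{Sec:Methods} presents the two protocols. We apply them in Sec.~\ref{Sec:Results} and discuss their limitations in Sec.~\ref{Sec:Disc}. The longer proofs are in the appendices.

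\section{Preliminaries}\label{Sec:Prelim}

\subsection{Correlations and devices with memory}

Let the settings $x,y$ be drawn from a known distribution $P_{xy}$. Let $\mathcal V$ be the set of the $k$ tuples $v=(a,b,x,y)$ of outcomes and settings with $P_{xy}>0$. More parties are treated in the same way. We identify a correlation with the distribution $P(v)=P_{xy}P(ab|xy)$ and write $\av{g}_P=\sum_v g(v)P(v)$. We fix a compact convex set $\K$ of distributions that contains all quantum correlations, such as an outer approximation defined by a semidefinite program (SDP). Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $D$ is the Kullback-Leibler divergence.

After a copy has been prepared, it is tested with probability $\omega\in(0,1]$ and kept otherwise. The record $R_i$ of trial $i$ is the observed tuple $v$, or the symbol $\perp$ if the copy is kept. A correlation $P$ thus gives the record distribution
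\begin{equation}
P^\omega(v)=\omega P(v),\qquad P^\omega(\perp)=1-\omega .
\end{equation}

Let $\mathcal F_{i-1}$ describe everything determined before the test decision of trial $i$, including earlier records and private randomness of the devices. A \emph{device} is any process in which $R_i$ has conditional law $P_i^\omega$ given $\mathcal F_{i-1}$, for some $\mathcal F_{i-1}$-measurable $P_i\in\K$. For a kept copy, $P_i$ is the correlation that it would have produced if tested. We write $\Pr_Q$ for the i.i.d.\ device $P_i\equiv Q$.

\subsection{Properties to be certified}

We describe a property by a bounded, convex, lower semicontinuous function $f:\K\to\mathbb R$, such that every realization of $P$ has the property in an amount of at least $f(P)$. Typical examples come from the SDP bounds on negativity~\cite{MBL13} and fidelity~\cite{YVB14} used in Ref.~\cite{CCC24}. A \emph{witness} is a function $g$ on $\mathcal V$ with $\av{g}_P\le f(P)$ for all $P\in\K$. It is \emph{tight at $Q$} if $\av{g}_Q=f(Q)$.

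The quantity to be certified is
\begin{equation}\label{Eq:Avg}
\bar f_n=\frac{\sum_{i=1}^n w_i f(P_i)}{\sum_{i=1}^n w_i},\qquad w_i=w(R_i).
\end{equation}
For the average over \emph{all trials}, $w\equiv1$. For the average over \emph{kept copies}, which requires $\omega<1$, we take $w(\perp)=1/(1-\omega)$ and $w=0$ on $\mathcal V$. In both cases $w_i$ has conditional mean $1$. If the denominator vanishes, we set $\bar f_n=+\infty$.

\subsection{Remarks on validity and optimality}

Since a device can react to the past, $\bar f_n$ is random. We call a function $L_n$ of the records \emph{valid at level $\alpha$} if
\begin{equation}
\Pr[L_n>\bar f_n]\le\alpha\quad\text{for every device.}
\end{equation}
Then $[L_n,\infty)$ is a confidence interval for the average of the physical property, with confidence $1-\alpha$. As in Refs.~\cite{ZGK11,CCC24}, validity is required for all devices, while performance is measured on i.i.d.\ ones. Optimality always refers to the given pair $(\K,f)$.

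\section{Methodologies for certifying averages}\label{Sec:Methods}

We replace the null hypothesis of Ref.~\cite{CCC24} by the following one.

\begin{hypothesis}
$\bar{\mathcal H}_\theta$: The average in Eq.~\eqref{Eq:Avg} satisfies $\bar f_n\le\theta$.
\end{hypothesis}

A test errs if it rejects while $\bar f_n\le\theta$. Its confidence-gain rate is the exponent with which the worst-case probability of this event can be made to decay, while data from $\Pr_Q$ still lead to rejection.

\subsection{Divergence-based protocol}

For a real function $\varphi$ of the record, a number $\beta\ge0$, and a distribution $U$ of records, define
\begin{align}
\Lambda(\varphi,\beta)&=\sup_{P\in\K}\ \ln\sum_r P^\omega(r)\,e^{\varphi(r)-\beta w(r)f(P)},\\
J(U,z)&=\sup_{\varphi,\ \beta\ge0}\big[\av{\varphi}_U-\beta z-\Lambda(\varphi,\beta)\big].\label{Eq:Dual}
\end{align}
The function $J$ is lower semicontinuous, and nonincreasing in $z$. Appendix~\ref{App:Dual} proves a second formula for it.

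\begin{lemma}\label{Lem:Dual}
We have
\begin{equation}\label{Eq:Primal}
J(U,z)=\min\sum_\lambda p_\lambda D(U_\lambda\|P^\omega_\lambda).
\end{equation}
The minimum is over finite families of probabilities $p_\lambda$, record distributions $U_\lambda$, and correlations $P_\lambda\in\K$ such that $\sum_\lambda p_\lambda U_\lambda=U$ and $\sum_\lambda p_\lambda\av{w}_{U_\lambda}f(P_\lambda)\le z$. It is $+\infty$ if there is no such family.
\end{lemma}

\begin{mdframed}
\textbf{Inputs:} $\K$, $f$, $\omega$, $w$, a level $\alpha$, and the records $R_1,\dots,R_n$.\\
\textbf{Output:} A $p$-value bound $\mathfrak p_n(\theta)$ and a lower bound $L_n$ on $\bar f_n$.\\
\textbf{Steps:}
\begin{enumerate}
\item Compute the relative frequencies $\hat U_n$ of the records.
\item Set $\mathfrak p_n(\theta)=\binom{n+k}{k}\exp[-nJ(\hat U_n,\theta\av{w}_{\hat U_n})]$.
\item Set $L_n=\sup\{\theta:\mathfrak p_n(\theta)\le\alpha\}$.
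\end{enumerate}
\end{mdframed}

\begin{theorem}\label{Thm:Rate}
Let $Q\in\K$ and $G(Q,\theta)=J(Q^\omega,\theta)$.
\begin{enumerate}
\item[(i)] For every $n$ and every device, $\Pr[\mathfrak p_n(\theta)\le\alpha,\ \bar f_n\le\theta]\le\alpha$. Moreover, $L_n$ is valid at level $\alpha$.
\item[(ii)] Under $\Pr_Q$, almost surely $\liminf_n[-\frac1n\ln\mathfrak p_n(\theta)]\ge G(Q,\theta)$.
\item[(iii)] For any sequence of tests that rejects with $\Pr_Q$-probability tending to one, some device has $\Pr[\text{reject},\ \bar f_n\le\theta]\ge e^{-nG(Q,\theta)-o(n)}$.
\item[(iv)] For the average over all trials, $G(Q,\theta)=\omega\min\{D(Q\|P):P\in\K,\ f(P)\le\theta\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the definition of $\Lambda$,
\begin{equation}\label{Eq:Super}
M_n=\exp\sum_{i=1}^n\big[\varphi(R_i)-\beta w_if(P_i)-\Lambda(\varphi,\beta)\big]
\end{equation}
is a supermartingale with $M_0=1$. If $\hat U_n=U$ and $\bar f_n\le\theta$, then $\frac1n\ln M_n\ge\av{\varphi}_U-\beta\theta\av{w}_U-\Lambda$. Markov's inequality, optimized over $(\varphi,\beta)$, gives
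\begin{equation}\label{Eq:Type}
\Pr[\hat U_n=U,\ \bar f_n\le\theta]\le e^{-nJ(U,\theta\av{w}_U)}.
\end{equation}
There are at most $\binom{n+k}{k}$ values of $U$. Summing over those with $\mathfrak p_n(\theta)\le\alpha$ proves the first claim. For the second, let $\theta$ increase in Eq.~\eqref{Eq:Type} to the value that $L_n$ takes at $U$. This gives $\Pr[\hat U_n=U,\ \bar f_n<L_n]\le\alpha/\binom{n+k}{k}$, and we sum again.

(ii) This follows from $\hat U_n\to Q^\omega$, $\av{w}_{Q^\omega}=1$, and the lower semicontinuity of $J$.

(iii) Assume $G<\infty$ and take a minimizing family in Eq.~\eqref{Eq:Primal}. The device draws $\lambda_i$ independently from $p$ and uses $P_i=P_{\lambda_i}$. Compare it with the law $\tilde\Pr$ under which the pairs $(\lambda_i,R_i)$ are i.i.d.\ with distribution $p_\lambda U_\lambda(r)$. Under $\tilde\Pr$, the records are i.i.d.\ with law $Q^\omega$, so the test rejects with probability tending to one. The variables $w_i[f(P_i)-\theta]$ are bounded and i.i.d.\ with nonpositive mean, so $\tilde\Pr[\bar f_n\le\theta]\ge\frac12-o(1)$ by the central limit theorem. For any $\epsilon>0$, the likelihood ratio $\prod_iU_{\lambda_i}(R_i)/P^\omega_{\lambda_i}(R_i)$ is at most $e^{n(G+\epsilon)}$ with $\tilde\Pr$-probability tending to one. For the actual device, the intersection of these three events therefore has probability at least $[\frac12-o(1)]e^{-n(G+\epsilon)}$.

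(iv) For $w\equiv1$, replace a family by the single pair $U$ and $\sum_\lambda p_\lambda P_\lambda$. This pair is feasible because $f$ is convex, and costs no more because $D$ is jointly convex. Finally, $D(Q^\omega\|P^\omega)=\omega D(Q\|P)$.
\end{proof}

For $\omega=1$, the rate in (iv) is exactly the PBR rate of Ref.~\cite{CCC24}. Hence, passing from one trial to the average costs nothing in the confidence-gain rate. In this special case the mechanism is the convexity argument of Hoeffding~\cite{Hoe63}. For kept copies, the mixtures in Eq.~\eqref{Eq:Primal} matter, since a device can hope that its poor copies escape testing.

If $\varphi$ and $\beta>0$ are fixed in advance, the prefactor $\binom{n+k}{k}$ is not needed. By Ville's maximal inequality for $M_n$, with probability at least $1-\alpha$,
\begin{equation}\label{Eq:Fixed}
\sum_{i=1}^nw_if(P_i)\ge\frac1\beta\Big[\sum_{i=1}^n\varphi(R_i)-n\Lambda(\varphi,\beta)-\ln\frac1\alpha\Big]\quad\text{for all }n.
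\end{equation}
The estimation-factor bounds of Ref.~\cite{ZSK26} have this form, with $f$ linear and every distribution of the score allowed. To bound $\Lambda$ from above in an SDP model, one can divide the range of $f$ into small intervals and maximize $\av{e^\varphi}_P$ on each of the corresponding sublevel sets.

\subsection{Quantile-based protocol}

In practice, $\alpha$ is usually fixed, and one asks how close $L_n$ can be to the observed value. The gain rate does not answer this question.

Fix $Q\in\K$ and a witness $g$ tight at $Q$. Let $\mu=f(Q)$, let $\sigma^2=\av{(g-\mu)^2}_Q$, and let $\hat g_n$ be the mean of $g$ over the tested trials. The effect of memory is governed by
\begin{equation}\label{Eq:Tau}
\tau^2=\max_\nu\Big\{\int(f-\mu)^2d\nu\ :\ \int P\,d\nu=Q,\ \int f\,d\nu=\mu\Big\},
\end{equation}
where $\nu$ ranges over probability measures on $\K$. Thus, $\tau^2$ is the largest variance of the property over decompositions of $Q$ that do not raise its average. Since $f(P)-\av{g}_P\ge0$, the admissible $\nu$ are the measures with mean $Q$ on the compact set $\{P:f(P)=\av{g}_P\}$. So the maximum is attained, by Carath\'eodory's theorem at a finitely supported $\nu^*$. Jensen's inequality gives $\tau\le\sigma$.

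Define $s_-\le s_+$ by
\begin{equation}\label{Eq:Spm}
\begin{aligned}
&\text{all trials:}&& s_-^2=\frac{\sigma^2}{\omega}-\tau^2,&& s_+^2=\frac{\sigma^2}{\omega},\\
&\text{kept copies:}&& s_-^2=\frac{\sigma^2}{\omega},&& s_+^2=\frac{\sigma^2}{\omega}+\frac{\tau^2}{1-\omega}.
\end{aligned}
\end{equation}
We assume $\alpha<\frac12$ and $s_->0$; the latter is automatic if $\sigma>0$ and $\omega<1$. With $\Phi$ the standard normal distribution function, put
\begin{equation}\label{Eq:Cstar}
c^*=s_+\,\Phi^{-1}\!\Big(1-\alpha\,\frac{s_++s_-}{2s_+}\Big).
\end{equation}

Below, $e_r$ is the point mass at $r$, and $\chi_i=\chi(R_i)$, where $\chi=1/\omega$ on $\mathcal V$ and $\chi(\perp)=0$. A term multiplied by $\chi(\perp)$ is zero.

\begin{mdframed}
\textbf{Inputs:} $\K$, $f$, $\omega$, $w$, $\alpha$, $n$, a guess $Q_n\in\K$, and a witness $g_n$, all fixed before the trials; the records $R_1,\dots,R_n$.\\
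\textbf{Output:} A lower bound $L_n$ on $\bar f_n$.\\
\textbf{Steps:}
\begin{enumerate}
\item Set $\mu_n=\av{g_n}_{Q_n}$. Define the event $E_n$ and the variable $Z_n$ by
\[
E_n:\ \max_{j\le n}\Big\|\sum_{i\le j}(e_{R_i}-Q_n^\omega)\Big\|\le n^{3/4},\qquad
Z_n=\sum_{i=1}^n\big\{\chi_i[g_n(R_i)-\mu_n]-w_i[f(P_i)-\mu_n]\big\}.
\]
\item Let $c_n$ be the least $c\ge0$ such that $\Pr[E_n,\ Z_n>c\sqrt n]\le\alpha$ for every device. This step uses no data.
\item If $E_n$ fails or $\sum_iw_i=0$, set $L_n=-\infty$. Otherwise set
\[
L_n=\mu_n+\frac{\sum_i\chi_i[g_n(R_i)-\mu_n]-c_n\sqrt n}{\sum_iw_i}.
\]
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{Thm:Width}
\leavevmode
\begin{enumerate}
\item[(i)] The bound $L_n$ is valid at level $\alpha$ for every $n$, $Q_n$, and witness $g_n$.
\item[(ii)] Suppose that $g_n\to g$, $\|Q_n-Q\|=o(n^{-1/4})$, and $\mu-\av{g_n}_Q=o(n^{-1/2})$. Then $c_n\to c^*$, and $\sqrt n(\hat g_n-L_n)\to c^*$ in $\Pr_Q$-probability.
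\item[(iii)] Let $L'_n$ be any functions of the records with $\Pr_Q[L'_n\ge\hat g_n-c/\sqrt n]\to1$, where $c\ge0$. Then
\begin{equation}\label{Eq:Converse}
\liminf_{n\to\infty}\ \sup_{\rm devices}\Pr[L'_n>\bar f_n]\ge\frac{2s_+}{s_++s_-}\,\Phi\Big(-\frac{c}{s_+}\Big).
\end{equation}
In particular, validity at level $\alpha$ requires $c\ge c^*$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{App:Width}. The idea behind (iii) is that a device may either produce $Q$ directly or draw its correlation from $\nu^*$. The records have the same law in both cases, but the estimation error has a different variance. The device uses the larger variance while the error is too small to mislead us, and the smaller one otherwise.

The protocol needs no prior knowledge of $Q$. As in the PBR protocol, a vanishing fraction of the trials suffices to find the witness.

\begin{corollary}\label{Cor:Free}
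There is a rule for choosing $Q_n$ and $g_n$ from $\lceil n^{2/3}\rceil$ preliminary tested trials with the following properties. The bound $L_n$ on the next $n$ trials is valid at level $\alpha$. For Lebesgue-almost every $Q\in\K$, if $g$ is the witness of least variance tight at $Q$ and $s_->0$, then $\sqrt n(\hat g_n-L_n)\to c^*$ in $\Pr_Q$-probability.
\end{corollary}

Theorem~\ref{Thm:Width} quantifies the tradeoff anticipated in Ref.~\cite{CCC24}. If the trials were known to be i.i.d., the constant would be $z_\alpha\sigma/\sqrt\omega$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. For the average over all trials, arbitrary memory only replaces $\alpha$ by a number between $\alpha/2$ and $\alpha$. For either average, memory costs nothing if and only if $\tau=0$. This holds, for example, when $Q$ is an extreme point of $\K$.

\subsection{Comparison with estimation factors}

Consider kept copies, and apply the method of Ref.~\cite{ZSK26} to the score $g$. Its bounds are instances of Eq.~\eqref{Eq:Fixed} in the model where $\K$ is the whole simplex and $f(P)=\av{g}_P$. In this model, put $Q'=Q[1-\epsilon(g-\mu)/\sigma^2]$ for small $\epsilon>0$. In Lemma~\ref{Lem:Dual}, use the family
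\[
P_v=e_v,\qquad p_vU_v=\omega Q(v)e_v+(1-\omega)Q'(v)e_\perp .
\]
It has $p=\omega Q+(1-\omega)Q'$ and gives
\begin{equation}
G(Q,\mu-\epsilon)\le\omega D(Q\|p)+(1-\omega)D(Q'\|p)=\frac{\omega(1-\omega)\epsilon^2}{2\sigma^2}+O(\epsilon^3).
\end{equation}
By Eq.~\eqref{Eq:Dual}, the right-hand side of Eq.~\eqref{Eq:Fixed} has $\Pr_Q$-mean at most $n\theta$ whenever $nG(Q,\theta)\le\ln(1/\alpha)$. Hence, however the factors are tuned, their mean bound per trial falls short of $\mu$ by at least $[c_{\rm EF}-o(1)]/\sqrt n$, where
\begin{equation}\label{Eq:EF}
c_{\rm EF}^2=\frac{2\sigma^2\ln(1/\alpha)}{\omega(1-\omega)}.
\end{equation}
On the other hand, Eq.~\eqref{Eq:Cstar} gives $\alpha\le2\Phi(-c^*/s_+)<\exp[-c^{*2}/(2s_+^2)]$, and $\tau\le\sigma$ gives $s_+^2\le\sigma^2/[\omega(1-\omega)]$. Therefore,
\begin{equation}\label{Eq:Strict}
c^*<s_+\sqrt{2\ln(1/\alpha)}\le c_{\rm EF}
\end{equation}
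for every property and Bell scenario. Freedman's inequality with a worst-case variance, as used in Ref.~\cite{NZ26}, gives at best the middle expression.

\section{Device-independent certification with an optimal confidence interval}\label{Sec:Results}

We now turn to the properties studied in Ref.~\cite{CCC24}, with $\alpha=0.01$. All numbers below are evaluations of closed formulas.

\subsection{Negativity certification}

Consider the CHSH test with uniform settings, Bell function $I(v)=4(-1)^{a+b+xy}$, and $S(P)=\av{I}_P$. Let $\K$ be the quantum set, and use the negativity bound~\cite{MBL13}
\begin{equation}
f(P)=\max\Big\{0,\frac{S(P)-2}{4(\sqrt2-1)}\Big\},\qquad g=\frac{I-2}{4(\sqrt2-1)}.
\end{equation}
Let $Q$ be the isotropic correlation $Q(v)=\frac1{16}[1+(-1)^{a+b+xy}S/4]$, with $2<S\le2\sqrt2$. Under an admissible $\nu$, the value $S(P)$ lies in $[2,2\sqrt2]$ and has mean $S$. Its variance is thus at most $(S-2)(2\sqrt2-S)$, with equality for a mixture of the isotropic correlations at the two endpoints. Hence,
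\begin{equation}\label{Eq:Ratio}
\frac{\tau^2}{\sigma^2}=\frac{(S-2)(2\sqrt2-S)}{16-S^2}\le\frac{(\sqrt2-1)^2}{8}<0.0215 .
\end{equation}
The endpoints are realized by a separable state and a Bell state. These states, and their locally flagged mixtures, have negativity equal to $f$. So the converse applies here to the true negativity as well.

A bound with constant $c$ needs about $c^2/\epsilon^2$ trials to come, typically, within $\epsilon$ of $\mu$. Table~\ref{Tab} lists the values that follow from Eqs.~\eqref{Eq:Cstar}, \eqref{Eq:EF}, and \eqref{Eq:Ratio}. The martingale-based $p$-value bound of Ref.~\cite{CCC24} is $\exp\{-n[\epsilon^2/(2\sigma^2)+O(\epsilon^3)]\}$, so it has $c^2=2\sigma^2\ln(1/\alpha)$. The last column is $z_\alpha^2/\omega$. Even under the i.i.d.\ assumption, no method can certify $\mu-\epsilon$ with probability $\frac12$ from asymptotically fewer trials. This follows from the Neyman-Pearson lemma for two isotropic correlations and the central limit theorem.

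\begin{table}[h]
\caption{Limit of $n\epsilon^2/\sigma^2$ as $\epsilon\to0$, at $99\%$ confidence, for any $2<S\le2\sqrt2$.}\label{Tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Task & Earlier method & Theorem~\ref{Thm:Width} & i.i.d.\ limit\\ \hline
All trials, $\omega=1$ & $9.21$ (one trial only)~\cite{CCC24} & $<5.43$ & $5.41$\\
Kept copies, $\omega=0.5$ & $\ge36.8$~\cite{ZSK26} & $<11.1$ & $10.8$\\
Kept copies, $\omega=0.1$ & $\ge102.3$~\cite{ZSK26} & $<54.3$ & $54.1$
\end{tabular}
\end{ruledtabular}
\end{table}

Asymptotically, the average negativity can thus be certified with $41\%$ fewer trials than that protocol needs for its weaker statement. The number is within $0.2\%$ of the i.i.d.\ limit. For the one-trial statement in a binary game, that limit is already reached by binomial tails~\cite{EW16}.

\subsection{Entanglement depth certification}

Let $\ell(P)$ be the probability of losing the tripartite Mermin game. Biseparable states have $\ell\ge\delta:=(2-\sqrt2)/4$~\cite{BGLP11}. Hence, $f=\max\{0,1-\ell/\delta\}$ lower bounds the weight of the genuinely tripartite entangled part in any decomposition of the state. The ideal Greenberger-Horne-Zeilinger (GHZ) strategy never loses. It has $\sigma=0$, so we use supermartingales directly.

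Take $\omega=1$. The indicator that no test was lost, divided by $\prod_i[1-\ell(P_i)]$, has mean at most one. The inequality of arithmetic and geometric means then gives
\begin{equation}
\Pr[\text{no loss},\ \bar f_n\le\theta]\le[1-\delta(1-\theta)]^n,\qquad 0\le\theta\le1 .
\end{equation}
So $100$ won trials certify an average weight above $0.69$.

For kept copies, let $\beta_0=\ln[1+\omega\delta/(1-\omega)]$ and $d=1-f\in[0,1]$. Assign the factor $0$ to a loss, $1$ to a win, and $e^{\beta_0d}$ to a kept copy. Since $\ell\ge\delta d$ and $e^{\beta_0d}\le1+d(e^{\beta_0}-1)$, the mean factor is $\omega(1-\ell)+(1-\omega)e^{\beta_0d}\le1$. Ville's inequality gives
\begin{equation}
\Pr\Big[\sum_{i\ \rm kept}[1-f(P_i)]\ \text{reaches}\ m\ \text{before the first loss}\Big]\le e^{-\beta_0m}.
\end{equation}
For integer $m$, equality holds for a device that sends optimal biseparable states until $m$ of them have been kept. At $\omega=\frac12$, a run without losses therefore certifies a total biseparable weight below $34$ among the kept copies, however many there are. Bounds of this type are familiar from verification with trusted measurements~\cite{ZH19,RM26}.

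A method that instead bounds the linear witness $1-\ell/\delta$ must count an always-losing copy as a deficit of $1/\delta$. Such a copy is kept with probability $1-\omega$, so the exponent is at most $-\delta\ln(1-\omega)$. At $\omega=\frac12$ this is $0.102$, against $\beta_0\approx0.137$.

\subsection{Fidelity certification}

By Kaniewski's bound~\cite{Kan16}, the extractable Bell-state fidelity is at least
\begin{equation}
f(P)=\frac12+\frac12\max\Big\{0,\frac{S(P)-S^*}{2\sqrt2-S^*}\Big\},\qquad S^*=\frac{16+14\sqrt2}{17}.
\end{equation}
For isotropic $Q$ with $S>S^*$, the factor $S-2$ in Eq.~\eqref{Eq:Ratio} becomes the smaller $S-S^*$. Table~\ref{Tab} therefore applies to the average of this $f$ too. Its last row is the task used as the example in Ref.~\cite{ZSK26}, for which the asymptotic saving is a factor of at least $1.88$.

For $\omega=1$, the bound of Ref.~\cite{BRS21} is built on an interval for independent binary trials and has the constant $z_\alpha\sigma$. By Theorem~\ref{Thm:Width}(iii), no bound with this constant keeps its nominal level for the realized average in Eq.~\eqref{Eq:Avg} when $S^*<S<2\sqrt2$. The optimal constant is, however, less than $0.1\%$ larger.

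\section{Discussion}\label{Sec:Disc}

We have determined the optimal confidence-gain rate and the optimal asymptotic width for the DI certification of averages. The results cover measured and unmeasured copies, and every property described by a bounded, lower semicontinuous, convex function of the correlation. The tradeoff expected in Ref.~\cite{CCC24} is absent from the gain rate for the average over all trials. It appears in the width, where it is fixed by $\tau$.

The optimality statements are asymptotic, and we have not bounded how fast $c_n$ converges. Finding $c_n$ is a finite-horizon control problem, whose state consists of the counts and the running sum $\sum_iw_if(P_i)$. Rounding $f$ down to a grid preserves validity and gives a recursion of size polynomial in $n$, but of high degree. Replacing $c_n$ by any fixed $c>c^*$ gives a closed formula that is valid for all sufficiently large $n$. For small samples, Eq.~\eqref{Eq:Fixed} remains the convenient tool, and an explicit finite-size version of Theorem~\ref{Thm:Width} would be useful.

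An honest device with strong drift may fail the check $E_n$. One can guard against this by reserving a small part of $\alpha$ for the divergence-based protocol and reporting the larger of the two bounds. Finally, as in Refs.~\cite{BRS21,ZSK26,NZ26}, our averages concern the state of each trial given its past. They do not by themselves quantify the entanglement of the joint state of all kept copies.

\appendix

\section{Proof of Lemma~\ref{Lem:Dual}}\label{App:Dual}

Let $\tilde J(U,z)$ be the infimum on the right of Eq.~\eqref{Eq:Primal}, with $\tilde J=+\infty$ if $U$ is not a distribution. It is convex because families can be mixed. It is nonnegative, and it vanishes at $(P^\omega,f(P))$ for $P\in\K$.

A family of finite cost is a convex combination of points $(U_\lambda,\av{w}_{U_\lambda}f(P_\lambda),D(U_\lambda\|P_\lambda^\omega))$ in an affine space of dimension $k+2$. By Carath\'eodory's theorem, $k+3$ terms suffice. Families of this size form a compact set. On this set, the cost (with $0\cdot\infty=0$) and the sum $\sum_\lambda p_\lambda\av{w}_{U_\lambda}f(P_\lambda)$ are lower semicontinuous. Hence, the infimum is attained and $\tilde J$ is lower semicontinuous.

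For $\beta\ge0$, the Gibbs variational principle gives
\[
\sup_{U,z}\big[\av{\varphi}_U-\beta z-\tilde J(U,z)\big]
=\sup_{P\in\K}\sup_U\big[\av{\varphi-\beta wf(P)}_U-D(U\|P^\omega)\big]=\Lambda(\varphi,\beta).
\]
For $\beta<0$, the left-hand side is $+\infty$, since $\tilde J$ is nonincreasing in $z$. A proper lower semicontinuous convex function equals its biconjugate~\cite{Roc70}, so $\tilde J=J$. \qed

\section{Proofs of Theorem~\ref{Thm:Width} and Corollary~\ref{Cor:Free}}\label{App:Width}

\subsection{Validity}

The least $c$ in the protocol exists, because $Z_n$ is bounded and $c\mapsto\Pr[E_n,Z_n>c\sqrt n]$ is right-continuous and nonincreasing for each device. If $L_n>\bar f_n$, then $E_n$ holds, and multiplying by $\sum_iw_i$ shows that $Z_n>c_n\sqrt n$. This proves (i).

\subsection{A comparison identity}

For a function $h$ on $\mathcal V$, let $Y_h(r,P)=\chi(r)h(r)-w(r)\av{h}_P$. If $r$ has law $P^\omega$, this variable has mean zero and variance
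\begin{equation}\label{Eq:Var}
V_h(P)=\frac{\av{h^2}_P}{\omega}+\kappa\av{h}_P^2,
\end{equation}
where $\kappa=-1$ for all trials and $\kappa=1/(1-\omega)$ for kept copies. From now on, $h=g-\mu$. Every $\nu$ admissible in Eq.~\eqref{Eq:Tau} satisfies
\begin{equation}\label{Eq:Range}
\int V_h\,d\nu=\frac{\sigma^2}{\omega}+\kappa\int(f-\mu)^2d\nu\in[s_-^2,s_+^2].
\end{equation}
One endpoint is attained by the point mass at $Q$, and the other by $\nu^*$.

Let $s(y)=s_+$ for $y\le0$ and $s(y)=s_-$ for $y>0$. Following Ref.~\cite{PZ19}, define the distribution function
\[
\Psi(y)=\frac{2}{s_++s_-}\int_{-\infty}^y\Phi'\big(x/s(x)\big)\,dx .
\]
For $c\ge0$, the value $\Psi(-c)$ is the right-hand side of Eq.~\eqref{Eq:Converse}, and $\Psi(-c^*)=\alpha$. For $b\in\mathbb R$, $\eta>0$, and $t\in[0,1]$, put
\[
H(t,x)=\Psi(y),\qquad y=\frac{x-b}{\sqrt{1+\eta-t}} .
\]
Since $\Psi''(y)=-y\Psi'(y)/s(y)^2$, the partial derivatives satisfy
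\begin{equation}\label{Eq:PDE}
H_t+\frac V2H_{xx}=\frac{y\Psi'(y)}{2(1+\eta-t)}\Big[1-\frac{V}{s(y)^2}\Big].
\end{equation}
This is nonpositive for every $V\in[s_-^2,s_+^2]$, and zero for $V=s(x-b)^2$. The function $\Psi''$ is continuous and piecewise smooth, with Gaussian decay. So $H_t$ and $H_{xx}$ are bounded and Lipschitz on $[0,1]\times\mathbb R$.

Let $Y_i$ be uniformly bounded martingale differences with conditional variances $V_i$, and let $X_j=n^{-1/2}\sum_{i\le j}Y_i$. Expand each increment of $H(j/n,X_j)$ to first order in $t$ and second order in $x$. The term linear in $Y_i$ has mean zero, and the remainder is $O(n^{-3/2})$. Summing gives
\begin{equation}\label{Eq:Taylor}
\E H(1,X_n)=H(0,0)+\frac1n\sum_{i=1}^n\E\Big[\Big(H_t+\frac{V_i}{2}H_{xx}\Big)\Big(\frac{i-1}{n},X_{i-1}\Big)\Big]+O(n^{-1/2}).
\end{equation}

\subsection{The converse}

Fix $c<c'<b$. We build a device with $Y_i=Y_h(R_i,P_i)$ as follows. Before trial $i$, it computes $X_{i-1}$. Of the point mass at $Q$ and $\nu^*$, it selects one for which Eq.~\eqref{Eq:Range} equals $s(X_{i-1}-b)^2$. It then draws $P_i$ privately from that measure.

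Condition on the history before this draw. Then $R_i$ has law $Q^\omega$, so the records are distributed exactly as under $\Pr_Q$. Under the same conditioning, $Y_i$ has mean zero and variance $s(X_{i-1}-b)^2$. Equations~\eqref{Eq:PDE} and \eqref{Eq:Taylor} give $\E H(1,X_n)\to\Psi(-b/\sqrt{1+\eta})$. Also,
\[
H(1,x)\le\mathbf 1\{x>c'\}+\Psi\big((c'-b)/\sqrt\eta\big).
\]
The device does not depend on $\eta$. Letting $\eta\to0$ thus yields $\liminf_n\Pr[X_n>c']\ge\Psi(-b)$.

For this device $f(P_i)=\av{g}_{P_i}$, so
\[
\hat g_n-\bar f_n=\frac{\sum_i\chi_ih(R_i)}{\sum_i\chi_i}-\frac{\sum_iw_i\av{h}_{P_i}}{\sum_iw_i}.
\]
Under the conditioning above, both numerators are martingales with bounded increments, hence $O_P(\sqrt n)$. Both denominators are $n+O_P(\sqrt n)$. Therefore $\sqrt n(\hat g_n-\bar f_n)=X_n+o_P(1)$.

Since the records have the law $\Pr_Q$, we have $L'_n\ge\hat g_n-c/\sqrt n$ with probability tending to one. It follows that $\liminf_n\Pr[L_n'>\bar f_n]\ge\Psi(-b)$. Letting $b\downarrow c$ proves (iii). The same argument applies along any subsequence.

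\subsection{Achievability}

Assume the conditions of (ii). We first show that, for every $c>0$ and every sequence of devices,
\begin{equation}\label{Eq:Upper}
\limsup_n\Pr[E_n,\ Z_n>c\sqrt n]\le\Psi(-c).
\end{equation}
Let $h_n=g_n-\mu_n$, so that $h_n\to h$. Let $\Delta_n(P)=f(P)-\av{g_n}_P\ge0$. With $Y_i=Y_{h_n}(R_i,P_i)$,
\begin{equation}\label{Eq:Split}
Z_n=\sqrt n\,X_n-\sum_iw_i\Delta_n(P_i)\le\sqrt n\,X_n .
\end{equation}

\emph{Step 1: modifying the device.} Let $T$ be the first $j\le n$ for which
\[
\Big\|\sum_{i\le j}(P_i^\omega-Q_n^\omega)\Big\|>2n^{3/4}\qquad\text{or}\qquad\sum_{i\le j}\Delta_n(P_i)>n^{3/4},
\]
and let $T=\infty$ if there is none. Suppose that $T\le n$, $E_n$ holds, and $Z_n>0$. Then either $\sum_{i\le j}(e_{R_i}-P_i^\omega)$ exceeds $n^{3/4}$ in norm for some $j\le n$, or $Z_n+\sum_{i\le n}\Delta_n(P_i)>n^{3/4}$. Both expressions are sums of bounded martingale differences. By the Doob-Kolmogorov inequality, this event has probability $O(n^{-1/2})$, uniformly over devices.

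Whether $T\le j$ is known before trial $j$. We can therefore define a modified device that uses $Q$ from trial $T$ on. It agrees with the original device when $T=\infty$. By Eq.~\eqref{Eq:Split}, it suffices to bound $\Pr[X_n>c]$ for the modified device. On every history, that device satisfies
\begin{equation}\label{Eq:Sure}
\max_{j\le n}\Big\|\sum_{i\le j}(P_i-Q)\Big\|\le\frac{2n^{3/4}}{\omega}+n\|Q_n-Q\|=o(n),\qquad
\sum_i\Delta_n(P_i)\le n^{3/4}+n\Delta_n(Q)=o(n).
\end{equation}

\emph{Step 2: variances in blocks.} Fix $B$, and cut the trials into $B$ consecutive blocks of length $n/B+O(1)$. We claim that the block averages of $V_i=V_{h_n}(P_i)$ lie within $o(1)$ of $[s_-^2,s_+^2]$, uniformly over blocks and histories.

Suppose not. Choose a sequence of blocks and histories for which the distance stays above a positive constant, and let $\nu_n$ be the empirical distribution of the $P_i$ in the block. Since $\K$ is compact, a subsequence converges weakly to some $\nu$. By Eq.~\eqref{Eq:Sure}, $\nu$ has mean $Q$, and
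\[
\int f\,d\nu_n=\int\Delta_n\,d\nu_n+\int\av{g_n}_P\,d\nu_n\to\mu .
\]
Lower semicontinuity gives $\int f\,d\nu\le\mu$, and $f(P)\ge\av{g}_P$ gives the reverse inequality. So $\nu$ is admissible in Eq.~\eqref{Eq:Tau}. Since $V_{h_n}$ converges uniformly to the continuous function $V_h$, we get $\int V_{h_n}d\nu_n\to\int V_h\,d\nu$. This contradicts Eq.~\eqref{Eq:Range}.

\emph{Step 3: the tail bound.} In Eq.~\eqref{Eq:Taylor}, replace the arguments of $H_t$ and $H_{xx}$ by their values at the start of the block. The mean absolute displacement of $X$ from that point is $O(B^{-1/2})$, so the total error is $O(B^{-1/2})$. After this replacement, only the block averages of $V_i$ appear. By Step 2 and Eq.~\eqref{Eq:PDE}, the normalized sum is at most $o(1)$ on every history. Letting $n\to\infty$ and then $B\to\infty$ gives
\[
\limsup_n\E H(1,X_n)\le\Psi\big(-b/\sqrt{1+\eta}\big).
\]
Take $b<c$, and note that $H(1,x)\ge\Psi((c-b)/\sqrt\eta)\,\mathbf 1\{x>c\}$. Letting $\eta\to0$ and then $b\uparrow c$ proves Eq.~\eqref{Eq:Upper}. Since the devices were arbitrary and $\Psi(-c)<\alpha$ for $c>c^*$, we conclude that $\limsup_nc_n\le c^*$.

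\emph{Step 4: the i.i.d.\ device.} Under $\Pr_Q$, the event $E_n$ has probability tending to one, because $n\|Q_n-Q\|=o(n^{3/4})$. Let $A_n=\frac1n\sum_i\chi_ih(R_i)$. Since $h_n\to h$, Chebyshev's inequality gives
\[
\frac1n\sum_i\chi_ih_n(R_i)=\av{h_n}_Q+A_n+o_P(n^{-1/2}).
\]
Here $\av{h_n}_Q\to0$ and $\mu_n+\av{h_n}_Q=\av{g_n}_Q=\mu+o(n^{-1/2})$. Moreover, $\frac1n\sum_iw_i=1+O_P(n^{-1/2})$ and $\hat g_n=\mu+A_n+o_P(n^{-1/2})$. Thus
\[
L_n=\hat g_n-c_n/\sqrt n+o_P(n^{-1/2}).
\]
If a subsequence of $c_n$ had a limit below $c^*$, then (i) would contradict (iii). Hence $c_n\to c^*$, which proves (ii). \qed

\subsection{Proof of Corollary~\ref{Cor:Free}}

Let $Q_n$ be the point of $\K$ closest to the preliminary frequencies. If $Q_n$ is in the relative interior of $\K$, choose an affine function on $\K$ that supports $f$ at $Q_n$. Among its representations $\av{g_n}_P$, take the one with the least $\av{g_n^2}_{Q_n}$. Otherwise, let $g_n$ be the constant $\inf f$. Validity follows from Theorem~\ref{Thm:Width}(i), by conditioning on the preliminary trials.

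By Alexandrov's theorem~\cite{EG15}, a convex function has a second-order expansion at almost every interior point of its domain. We apply this in the affine hull of $\K$. Let $Q$ be such a point, and let $F(\xi)$ be $f(Q+\xi)$ minus its tangent at $Q$. Then $0\le F(\xi)\le C\|\xi\|^2$ for small $\xi$. If $\zeta$ is a subgradient of $F$ at $\xi$, then $\zeta\cdot\xi'\le F(\xi+\xi')\le4C\|\xi\|^2$ whenever $\|\xi'\|=\|\xi\|$. Hence $\|\zeta\|\le4C\|\xi\|$.

Take $\xi=Q_n-Q$, which is $O_P(n^{-1/3})$. The supporting functions then converge to the tangent at $Q$, and
\[
0\le\mu-\av{g_n}_Q=\zeta\cdot\xi-F(\xi)=O_P(n^{-2/3}).
\]
Relative interior points have full support, since $\K$ contains the correlation with uniformly random outcomes. The representation with least second moment is therefore unique, and continuous in both the affine function and $Q_n$. So $g_n\to g$ in probability.

The conditions of Theorem~\ref{Thm:Width}(ii) thus hold in probability. Every subsequence has a further subsequence along which they hold almost surely. Conditioning on the preliminary data, which are independent of the later records under $\Pr_Q$, completes the proof. \qed

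\end{document}
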